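\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\thesection}{\Roman{section}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\newcommand{\BB}[1]{\mathbb{#1}}
\newcommand{\ten}{\otimes}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\JC}{\mathcal{J}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\QC}{\mathcal{Q}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Characterizing the Renewal Processes of Fluorescence\\ with Sums of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The photons that a driven $2$-level atom scatters into a side channel form a
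renewal process \cite{BMK}. We determine all renewal processes that arise in this
way when the atom may have any finite number of levels and of unobserved channels.
To this end we show that every semigroup of completely positive maps on a matrix
algebra has a finite Kraus decomposition with classical weights and with Kraus
operators that are exponential polynomials in time. A waiting time density then
turns out to occur if and only if it is a finite sum $\sum_j g_j|h_j|^2$, with
$g_j$ phase-type densities and $h_j$ exponential polynomials. One observed channel
always suffices. This is a quantum counterpart of O'Cinneide's theorem \cite{OCi}.

We next study the times at which the density vanishes. At these times there is a
local obstruction, which under non-degeneracy conditions is the only one. We
classify the densities of order at most three completely. In particular, no
finite-level atom has waiting times with density proportional to
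$e^{-t}-te^{1-2t}$.
\end{abstract}

\section{Introduction}

The aim of this paper is to find out exactly which renewal processes can be
obtained by counting the photons emitted by an atom with finitely many levels.
We work with the processes of Davies \cite{Dav}, \cite{SrD}. Bouten, Maassen and
K\"ummerer \cite{BMK} constructed such a process for resonance fluorescence from
a quantum stochastic differential equation \cite{HuP}, and showed that the counts
in the side channel form a renewal process. The same conclusion holds whenever a
detection resets the atom to a fixed state, see \cite{Lan}. We ask which
distributions the time between two detections can have.

For a classical source the answer is known. The absorption time of a finite Markov
chain is said to be of \emph{phase type}, and O'Cinneide \cite{OCi} proved that
the densities of such times are the strictly positive exponential polynomials with
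a single dominant exponent. An atom can do more, since its amplitudes interfere.
For instance, squared moduli of sums of complex exponentials underlie Elliott's
quantum models of renewal processes \cite{Ell}. For general processes in discrete
time, Monr\`as and Winter \cite{MoW} showed that a quantum model exists precisely
when a suitable semidefinite representable cone exists, which leaves the task of
finding the cone. Fanizza, Lumbreras and Winter \cite{FLW} used this to exhibit
processes on three and four letters that have a linear model of dimension three
but no finite-dimensional quantum model. These works do not give an explicit
description of the waiting time distributions of Davies processes, and we have
found none elsewhere in the literature.

The difficulty lies in the photons that are not observed, such as those in the
forward channel of \cite{BMK}. Because of them the evolution between two
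detections is an integral over arbitrarily many unseen jumps. We will show that
this integral collapses to a finite sum of coherent evolutions with phase-type
weights (Theorem \ref{kraus}), without any irreducibility or spectral assumption.
The proof rests on a theorem on sums of squares for matrices of exponential
polynomials (Theorem \ref{sos}). Its hypothesis is an inequality of Harnack type,
which holds because time is continuous.

From this we obtain our main result, Theorem \ref{main}: the waiting time densities
of finite-level atoms are exactly the finite sums $\sum_j g_j|h_j|^2$, where the
$g_j$ are phase-type densities and the $h_j$ are exponential polynomials. For each
such density we construct an atom which, like the one in \cite{BMK}, emits the
corresponding renewal process into a single side channel.

Finally we turn this description into a test on the density itself
(Theorem \ref{local}). It shows that a density may touch zero only in a very
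restricted way, and it settles all densities of order at most three. As a
consequence the gap between linear and quantum models found in \cite{FLW} is
already present for a renewal process of identical clicks.

\section{The Davies process}

Let $M_d$, the $d\times d$ matrices, be the observables of an atom with Hamiltonian
$H$. The atom decays through operators $V_1,\ldots,V_r$ into channels that end in
one photon counter, and through operators $W_1,\ldots,W_m$ into channels that are
not observed. With $G=-iH-\frac12\sum_jV_j^*V_j-\frac12\sum_kW_k^*W_k$, atom and
field evolve according to \cite{HuP}
\begin{equation*}
dU_t=\Big\{\sum_j\big(V_j\,dA^*_{j,t}-V_j^*\,dA_{j,t}\big)
+\sum_k\big(W_k\,dB^*_{k,t}-W_k^*\,dB_{k,t}\big)+G\,dt\Big\}U_t,\qquad U_0=I,
\end{equation*}
where $A_j$ and $B_k$ are the annihilation processes of the channels. We take the
field in the vacuum. This includes driven atoms, since a laser of amplitude $z$ on
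the unobserved channel $k$ amounts to adding $i(\overline zW_k-zW_k^*)$ to $H$.
As $H$ can be recovered from $G$, we will simply call any finite family of matrices
$G,V_j,W_k\in M_d$ an \emph{atom} if
\begin{equation}\label{atom}
G^*+G+\sum_jV_j^*V_j+\sum_kW_k^*W_k=0 .
\end{equation}

Write $\Ad[K](A)=K^*AK$, so that $\Ad[K]\Ad[K']=\Ad[K'K]$. The jump operation
$\JC$ and the evolution $Z_t$ between detections are
\begin{equation}\label{gen}
\JC=\sum_j\Ad[V_j],\qquad Z_t=\exp(tL),\qquad L(A)=G^*A+AG+\sum_kW_k^*AW_k .
\end{equation}
Photon counting is described by the Davies process \cite{Dav}, \cite{BaB}, \cite{BMK}
\begin{equation*}
\MC^t[E]=\int_EZ_{t_1}\JC Z_{t_2-t_1}\JC\cdots\JC Z_{t-t_n}\,d\omega .
\end{equation*}
Here $E$ is a measurable set of finite subsets $\omega=\{t_1<\ldots<t_n\}$ of
$[0,t)$, and $d\omega=dt_1\cdots dt_n$. In the initial state $\rho$ the event $E$
has probability $\Tr(\rho\,\MC^t[E](I))$.

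Let $X_n$ be the time between detections $n-1$ and $n$, where $X_1$ is counted from
time $0$, and $X_n=\infty$ if there is no $n$th detection. Integrating over all
detections after the $n$th gives the Dyson series of $\exp((t-t_n)(L+\JC))$, and
this map fixes $I$ by \eqref{atom}. So on $(0,\infty)^n$ the variables
$X_1,\ldots,X_n$ have the joint density
\begin{equation}\label{joint}
\Tr\big(\rho\,Z_{x_1}\JC Z_{x_2}\JC\cdots Z_{x_n}\JC(I)\big).
\end{equation}
Integrating over $x_1,\ldots,x_{n-1}$ we find a matrix $\rho_n\ge0$, of trace at
most $1$, such that $X_n$ has on $(0,\infty)$ the density
\begin{equation}\label{marg}
t\mapsto\Tr\big(\rho_nZ_t\JC(I)\big).
\end{equation}

\begin{de}
A probability density $f$ on $(0,\infty)$ is \emph{realizable} if for some atom and
some initial state the variables $X_1,X_2,\ldots$ are independent, each with
density $f$.
\end{de}

\section{Exponential polynomials and phase-type weights}

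Let $\EC$ be the ring of \emph{exponential polynomials}, the finite sums
$u(t)=\sum_\lambda p_\lambda(t)e^{\lambda t}$ with $\lambda\in\BB C$,
$p_\lambda\in\BB C[t]$ and $t$ real. It is closed under complex conjugation and has
no zero divisors. The $\lambda$ with $p_\lambda\neq0$ are the \emph{exponents} of
$u$, the functions $u_\lambda=p_\lambda e^{\lambda t}$ are its \emph{components},
and the non-zero summands $\alpha t^me^{\lambda t}$ are its \emph{terms}. For
$u\ne0$ let $a(u)$ be the largest real part of an exponent. The \emph{top part} of
$u$ is the sum of the components with $\re\lambda=a(u)$. Top parts multiply, so
$a(uv)=a(u)+a(v)$.

\begin{de}
A \emph{weight} is a $g\in\EC$ which is strictly positive on $(0,\infty)$ and has
only one exponent with real part $a(g)$. We denote by $\QC_n$ the set of finite sums
$\sum_jg_jh_jh_j^*$, with weights $g_j$ and column vectors $h_j\in\EC^n$. We write
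$\QC=\QC_1$.
\end{de}

Products of weights are weights, and a positive element of $\EC$ with only real
exponents is a weight. Hence $\QC_n$ is closed under sums, under multiplication by
weights, and under $S\mapsto B^*SB$ for matrices $B$ over $\EC$. The probabilistic
meaning of weights is given by the following theorem.

\begin{thm}\label{ocin}\textbf{(O'Cinneide \cite{OCi})}
A probability distribution on $(0,\infty)$ is of phase type if and only if it has a
density $g$ which is a weight. In that case $g(t)=\langle\alpha,e^{tT}\beta\rangle$,
where the vectors $\alpha,\beta$ have non-negative entries and the real matrix $T$
has non-negative off-diagonal entries and eigenvalues with negative real parts.
\end{thm}

For real functions or Hermitian matrix functions, $u\lesssim v$ means that
$u(t)\le cv(t)$ for some $c>0$ and all large $t$. We write $u\asymp v$ if
$u\lesssim v\lesssim u$. A \emph{monomial} is a function $t^me^{at}$ with
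$m\in\BB Z$ and $a\in\BB R$. Monomials are totally ordered by their growth at
infinity. We call a Hermitian matrix function $C$ \emph{tame} if for some $c$ and
all large $t$ the matrix $C(t)$ is positive definite and
\begin{equation}\label{harnack}
C(t+s)\le c\,C(t)\qquad\text{for }|s|\le1 .
\end{equation}
Monomials are tame, and if $C$ is tame and $C'\asymp C$, then $C'$ is tame.

\begin{lem}\label{translate}
\begin{enumerate}
\item Each component of $u\in\EC^n$ is a linear combination of finitely many
translates $u(\cdot+s)$ with $|s|\le1$.
\item If $u\in\EC$ and $|u|\lesssim t^me^{at}$ with $m,a\in\BB R$, then every term
of $u$ obeys the same bound.
\item If $u\in\EC$ is tame, then $u\asymp t^me^{at}$ for a monomial with $m\ge0$.
\item If $0\neq u\in\EC$ is integrable on $(0,\infty)$, then $a(u)<0$.
\end{enumerate}
\end{lem}

\begin{proof}
These translates span a finite-dimensional space of functions. It is closed under
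pointwise limits, so it contains all derivatives of $u$. Now
$u_\lambda=q(\frac d{dt})u$ for a polynomial $q$ that equals $1$ to high order at
$\lambda$ and vanishes to high order at the other exponents. This proves 1.
Points 2 and 4 follow, because
$|u_\lambda|\asymp t^{\deg p_\lambda}e^{t\re\lambda}$. For tame $u$, point 1 gives
$|u_\lambda|\lesssim u$, so that $u\asymp\sum_\lambda|u_\lambda|$. This proves 3.
\end{proof}

\section{Sums of squares}

In this section $C$ is a Hermitian $n\times n$ matrix over $\EC$ which is tame and
positive definite for every $t>0$. We will show that $C\in\QC_n$. To do so we
approximate $C$ near $\infty$ and near $0$, join the two approximations, and absorb
the error in the weights. The first step separates the different rates of growth
in $C$. It uses the idea of a reduced basis for a lattice over a polynomial ring,
see \cite{Len}.

\begin{lem}\label{frame}
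There are a polynomial matrix $B$ with polynomial inverse and monomials
$w_k=t^{m_k}e^{a_kt}$, with $m_k\ge0$, such that
$B^*CB\asymp\diag(w_1,\ldots,w_n)$.
\end{lem}

\begin{proof}
Let $\Delta_0=1$ and let $\Delta_1,\ldots,\Delta_n$ be the leading principal minors
of $C$. Gaussian elimination gives
\begin{equation*}
C=\sum_{k=1}^n\frac{u_ku_k^*}{\Delta_{k-1}\Delta_k},
\end{equation*}
where the $i$th entry of $u_k\in\EC^n$ is the minor of $C$ with rows
$1,\ldots,k-1,i$ and columns $1,\ldots,k$. By \eqref{harnack} each $\Delta_k$ is
tame, and therefore comparable to a monomial. So $C$ is comparable to a finite sum
of matrices $v\,uu^*$, with $v$ a monomial and $u\in\EC^n$.

Put $|x|_t^2=\langle x,C(t)^{-1}x\rangle$. The relation $v\,uu^*\lesssim C$ is
equivalent to $|u(t)|_t^2\lesssim1/v(t)$. For $|s|\le1$ we obtain from
\eqref{harnack}
\begin{equation*}
|u(t+s)|_t^2\le c\,|u(t+s)|_{t+s}^2\lesssim1/v(t).
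\end{equation*}
By Lemma \ref{translate}, $v\,u_\lambda u_\lambda^*\lesssim C$ for every component
of $u$. On the other hand $uu^*\lesssim\sum_\lambda u_\lambda u_\lambda^*$ by the
Cauchy--Schwarz inequality. We conclude that
\begin{equation}\label{nonosc}
C\asymp\sum_iv_i\,p_ip_i^*
\end{equation}
for finitely many monomials $v_i$ and polynomial vectors $p_i$.

For $0\ne x\in\BB C[t]^n$ consider the vector $\Theta x=(\sqrt{v_i}\,p_i^*x)_i$,
which is non-zero by \eqref{nonosc}. Let $w_x$ be the largest of the monomials
$v_it^{2\deg(p_i^*x)}$ with $p_i^*x\neq0$. Then $\Theta x/\sqrt{w_x}$ has a limit
$\ell(x)\neq0$ as $t\to\infty$. The $i$th entry of $\ell(x)$ vanishes unless
$w_x/v_i$ is an even power of $t$.

Choose a basis $x_1,\ldots,x_n$ of the module $\BB C[t]^n$ for which
$\prod_kw_{x_k}$ is minimal. This is possible because all these products have the
form $vt^{2j}$, with $j\geq 0$ and $v$ in a fixed finite set. We claim that the
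vectors $\ell(x_k)$ are linearly independent. Suppose that they are not. In view of
their supports there is then a relation $\sum_{k\in S}c_k\ell(x_k)=0$, with all
$c_k\ne0$, in which the $w_{x_k}$ differ only by even powers of $t$. Let $w_{x_j}$
be the largest of them, and write $w_{x_j}=t^{2d_k}w_{x_k}$. Replacing $x_j$ by
$x'=\sum_{k\in S}c_kt^{d_k}x_k$ gives another basis, since $d_j=0$. But
$\Theta x'/\sqrt{w_{x_j}}\to0$, so $w_{x'}$ is smaller than $w_{x_j}$. This
contradicts minimality.

Let $B$ have columns $x_k$, and put $w_k=w_{x_k}$ and $\Lambda=\diag(w_k)$. The
matrix $\Lambda^{-1/2}B^*(\sum_iv_ip_ip_i^*)B\Lambda^{-1/2}$ converges to the Gram
matrix of the $\ell(x_k)$, which is positive definite. So $B^*CB\asymp\Lambda$.
Finally $m_k\ge0$ by point 3 of Lemma \ref{translate}, applied to $(B^*CB)_{kk}$.
\end{proof}

The oscillations that remain are handled by a variant of the fact that strictly
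positive trigonometric polynomials are sums of squares \cite{Dri}.

\begin{lem}\label{infty}
For every $K$ there is an $S\in\QC_n$ with $C-S=O(e^{-Kt})$ as $t\to\infty$.
\end{lem}

\begin{proof}
Since $B^{-1}$ is polynomial, it suffices to prove this for $D=B^*CB$. Let
$\Lambda=\diag(w_k)$ and choose $c>0$ with $D\ge2c\Lambda$ for large $t$. We have
$|D_{kl}|\lesssim\sqrt{w_kw_l}$, and every term $\tau=\alpha t^me^{\lambda t}$ of
$D_{kl}$ obeys the same bound. Call such a term \emph{critical} if $2m=m_k+m_l$ and
$2\re\lambda=a_k+a_l$. The other terms are $o(\sqrt{w_kw_l})$.

The critical terms add up to $\Lambda^{1/2}P(b_1t,\ldots,b_qt)\Lambda^{1/2}$, where
the real numbers $b_j$ are rationally independent and $P$ is a Hermitian matrix of
trigonometric polynomials on the $q$-torus. By Kronecker's theorem every tail of the
curve $(b_1t,\ldots,b_qt)$ is dense in the torus, so $P\ge2cI$ everywhere. Moreover
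$P_{kl}=0$ if $m_k+m_l$ is odd. The square root of $P-cI$ is smooth and has the same
block structure. Its Fourier series converges absolutely. So for a long enough
partial sum $Y$, the moduli of all Fourier coefficients of all entries of
$P-cI-YY^*$ add up to less than $c/4$.

Evaluate $Y$ along the curve. By the block structure each column of $\Lambda^{1/2}Y$
lies in $\EC^n$ or in $\sqrt t\,\EC^n$. Since $t$ is a weight,
$\Lambda^{1/2}YY^*\Lambda^{1/2}\in\QC_n$. Now
\begin{equation*}
R=D-c\Lambda-\Lambda^{1/2}YY^*\Lambda^{1/2}
\end{equation*}
is a Hermitian matrix over $\EC$. Its non-critical terms are those of $D$, and its
critical terms satisfy $\sum|\alpha|<c/4$.

Fix $\varepsilon>0$. For each term $\tau=\alpha t^me^{\lambda t}$ of $R_{kl}$ we
choose functions $\mu,\nu$ with $\mu\nu=|\tau|^2$, each a positive multiple of a
monomial with a non-negative power of $t$:
\begin{enumerate}
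\item If $\tau$ is critical, take $\mu=|\alpha|w_k$ and $\nu=|\alpha|w_l$.
\item If $\delta=\frac12(a_k+a_l)-\re\lambda>0$, take
$\mu=|\alpha|t^me^{(a_k-\delta)t}$ and $\nu=|\alpha|t^me^{(a_l-\delta)t}$.
\item If $\delta=0$ and $2m<m_k+m_l$, write $2m=i+j$ with integers $0\le i\le m_k$
and $0\le j\le m_l$. One of the upper bounds is strict, say $i<m_k$. Take
$\mu=\varepsilon^{-1}|\alpha|^2t^ie^{a_kt}$ and $\nu=\varepsilon t^je^{a_lt}$.
\end{enumerate}
In the last two cases $\mu\le\varepsilon w_k$ and $\nu\le\varepsilon w_l$ for
large $t$. Let $e_1,\ldots,e_n$ be the standard basis. The powers of $t$ in $\mu$
and $\nu$ have the same parity, so the vector
$y=\sqrt\mu\,e_k+(\overline\tau/\sqrt\mu)\,e_l$ lies in $\EC^n$ or in
$\sqrt t\,\EC^n$. Whether or not $k=l$, we have
\begin{equation*}
\tau e_ke_l^*+\overline\tau e_le_k^*=yy^*-\mu e_ke_k^*-\nu e_le_l^* .
\end{equation*}
Summed over all terms of all entries, the left side gives $2R$. Therefore
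$D=S'+\diag(g_1,\ldots,g_n)$ with $S'\in\QC_n$, where $g_k\in\EC$ has only real
exponents. If $\varepsilon$ is small enough, then $g_k\ge\frac c2w_k$ for large $t$.
For a large constant $M$ the functions $g_k+Me^{-Kt}$ are thus weights, and
$D+Me^{-Kt}I\in\QC_n$.
\end{proof}

\begin{lem}\label{zero}
For every $N$ there is an $S\in\QC_n$ with $C-S=O(t^N)$ as $t\downarrow0$.
\end{lem}

\begin{proof}
Let $A\neq0$ be a matrix function that is analytic at $0$ and positive semidefinite
for small $t>0$. Let $A_{kk}$ be a diagonal entry with the smallest order of
vanishing $r$. Since $|A_{lk}|^2\le A_{ll}A_{kk}$, the $k$th column $x$ of $A$ is
divisible by $t^r$. So $xx^*/A_{kk}=t^ryy^*$ with $y$ analytic. The Schur complement
$A-t^ryy^*$ is again analytic and positive semidefinite, and has more zero rows
than $A$. Starting from $A=C$ we find $C=\sum_jt^{r_j}y_jy_j^*$ near $0$. Now replace
each $y_j$ by its Taylor polynomial of degree $N$.
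\end{proof}

\begin{thm}\label{sos}
Let $C$ be a Hermitian $n\times n$ matrix over $\EC$ which is tame and positive
definite for all $t>0$. Then $C\in\QC_n$.
\end{thm}

\begin{proof}
The smallest eigenvalue of $C$ is at least $\det C/(\Tr C)^{n-1}$. The determinant
vanishes at most to finite order at $0$, and is comparable to a monomial at
$\infty$. So there is a weight $\varphi=\varepsilon t^Ne^{-Nt}$ with
$2\varphi I\le C$ on $(0,\infty)$. The matrix $C'=C-\varphi I$ lies between
$\frac12C$ and $C$, so Lemmas \ref{infty} and \ref{zero} apply to it.

We first show that $\varphi I$ absorbs small errors. Let $y_j$ run through the
vectors $e_k$, $e_k\pm e_l$ and $e_k\pm ie_l$, with $k<l$. The matrices $y_jy_j^*$
span the Hermitian matrices and add up to $\kappa I$, where $\kappa=4n-3$. Choose
real linear functionals $l_j$ such that $F=\sum_jl_j(F)y_jy_j^*$ for Hermitian $F$,
and $\delta>0$ such that $\kappa\delta|l_j(F)|\le\|F\|$. Put
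$\psi=\delta\varphi e^{-t}$. If $F$ is a Hermitian matrix over $\EC$ with
$\|F\|\le\psi$ on $(0,\infty)$, then
\begin{equation*}
\varphi I+F=\sum_j\big(\varphi/\kappa+l_j(F)\big)y_jy_j^*\in\QC_n .
\end{equation*}
Indeed, each coefficient is strictly positive, and by Lemma \ref{translate} the
exponents of $l_j(F)$ have real part at most $-N-1$. It is therefore enough to find
$S\in\QC_n$ with $\|C'-S\|\le\psi$ on $(0,\infty)$.

Take $S_0,S_\infty\in\QC_n$ with $C'-S_0=O(t^{N+1})$ at $0$ and
$C'-S_\infty=o(\psi)$ at $\infty$. Fix $K>0$ with $e^{-Kt}C'=o(\psi)$ at $\infty$.
For an integer $M>N$ put
\begin{equation*}
\chi_0=e^{-Mt}\sum_{k=0}^N\frac{(Mt)^k}{k!},\qquad\chi_\infty=(1-e^{-Kt})^M .
\end{equation*}
The functions $\chi_0$, $1-\chi_0$ and $\chi_\infty$ are weights bounded by $1$.
The ratio $\|C'-S_0\|/\psi$ tends to $0$ at $0$ and grows at most exponentially,
while $\chi_0\le2^Ne^{-Mt/2}$. The ratio $\|C'-S_\infty\|/\psi$ tends to $0$ at
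$\infty$ and is $O(t^{-N})$ at $0$, while
$\chi_\infty\le(Kt)^N(1-e^{-KT})^{M-N}$ on $(0,T]$. So we can fix $M$ so large that
\begin{equation*}
\chi_0\|C'-S_0\|\le\psi/3\quad\text{and}\quad
\chi_\infty\|C'-S_\infty\|\le\psi/3\qquad\text{on }(0,\infty).
\end{equation*}
The function $R=(1-\chi_0)(1-\chi_\infty)C'/\psi$ is continuous and positive
semidefinite. It tends to $0$ at both ends of $(0,\infty)$, because
$1-\chi_0=O(t^{N+1})$ and $1-\chi_\infty\le Me^{-Kt}$. Hence $R^{1/2}$ is a
continuous function of $e^{-t}\in[0,1]$. By the theorem of Weierstrass there is a
matrix $Y$ of polynomials in $e^{-t}$ with $\|R-YY^*\|\le\frac13$. Put
\begin{equation*}
S=\chi_0S_0+(1-\chi_0)\chi_\infty S_\infty+\psi YY^*\in\QC_n .
\end{equation*}
Then $C'-S=\chi_0(C'-S_0)+(1-\chi_0)\chi_\infty(C'-S_\infty)+\psi(R-YY^*)$ has norm
at most $\psi$.
\end{proof}

\section{The evolution between detections}

If all photons are observed, the Davies process is \emph{ideal} \cite{Dav}, which
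means that $Z_t=\Ad[e^{tG}]$. We can now show that in general $Z_t$ is a finite
weighted sum of similar maps. Condition \eqref{atom} is not needed here.

\begin{thm}\label{kraus}
Let $G,W_1,\ldots,W_m\in M_d$ be arbitrary, and let $Z_t$ be given by \eqref{gen}.
There are finitely many weights $g_j$ and $d\times d$ matrices $K_j$ over $\EC$
such that
\begin{equation*}
Z_t(A)=\sum_jg_j(t)\,K_j(t)^*AK_j(t)\qquad\text{for all }t\ge0,\ A\in M_d .
\end{equation*}
\end{thm}

\begin{proof}
Put $W_k(s)=e^{-sG}W_ke^{sG}$ and $\tilde Z_t=Z_t\Ad[e^{-tG}]$. The Dyson series for
$Z_t$ reads
\begin{equation}\label{dyson}
\tilde Z_t=\sum_{l=0}^\infty\ \sum_{k_1,\ldots,k_l}\ \int_{0<t_1<\ldots<t_l<t}
\Ad\big[W_{k_l}(t_l)\cdots W_{k_1}(t_1)\big]\,dt_1\cdots dt_l .
\end{equation}
Let $\AC$ be the linear span of all products $W_{k_l}(t_l)\cdots W_{k_1}(t_1)$, with
$l\ge0$ and arbitrary real $t_i$. Choose a basis $E_1,\ldots,E_{d^2}$ of $M_d$ whose
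first $n$ elements span $\AC$. Every linear map on $M_d$ can be written in exactly
one way as $A\mapsto\sum_{a,b}C_{ab}E_b^*AE_a$, and it is completely positive if and
only if $C\ge0$ \cite{Cho}. The matrix belonging to $\Ad[\sum_ah_aE_a]$ is $hh^*$.
By \eqref{dyson} the matrix belonging to $\tilde Z_t$ vanishes outside its upper left
$n\times n$ block. Call this block $C(t)$. It is positive semidefinite, and its
entries lie in $\EC$ because those of $\exp(tL)$ and $e^{-tG}$ do.

Let $t>0$ and suppose that $\langle x,C(t)x\rangle=0$. Then the functional
$\sum_ah_aE_a\mapsto\langle x,h\rangle$ on $\AC$ vanishes on all products that occur
in \eqref{dyson}. These products are analytic in $(t_1,\ldots,t_l)$, so the
functional vanishes on them for all real times, and $x=0$. Thus $C(t)$ is positive
definite for all $t>0$. (For the related statement about supports of states, see
\cite{Hac}.)

By compactness there is now a $c$ with $C(2+s)\le c\,C(2)$ for $|s|\le1$. In other
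words, $c\tilde Z_2-\tilde Z_{2+s}$ is completely positive. For $t\ge2$ the semigroup
law gives
\begin{equation*}
c\tilde Z_t-\tilde Z_{t+s}=Z_{t-2}\,\big(c\tilde Z_2-\tilde Z_{2+s}\big)\,\Ad[e^{-(t-2)G}],
\end{equation*}
which is completely positive as well. So $C$ is tame. Theorem \ref{sos} yields
$C=\sum_jg_jh_jh_j^*$, and we take $K_j(t)=e^{tG}\sum_ah_{j,a}(t)E_a$.
\end{proof}

\section{Renewal processes}

We come to the main result. In the construction below the change of inner product
is the usual normalization of a finitely correlated state \cite{FNW}. The
anticommuting matrices serve to merge several channels into one. They make the range
of the jump operator a dark subspace in the sense of \cite{MaK}: all states on it
produce the same counting statistics.

\begin{thm}\label{main}
For a continuous probability density $f$ on $(0,\infty)$ the following are
equivalent:
\begin{enumerate}
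\item For some atom, some initial state and some $n$, the waiting time $X_n$ has
density $f$.
\item $f\in\QC$.
\item $f$ is a finite sum $\sum_jg_jh_j^2$, with phase-type densities $g_j$ and real
$h_j\in\EC$ that decay exponentially.
\item $f$ is realizable, by an atom with a single observed channel started in a
pure state.
\end{enumerate}
In particular, $f$ is realizable if and only if $f\in\QC$.
\end{thm}

\begin{proof}
It is clear that 4 implies 1. If 1 holds, then \eqref{marg} and Theorem \ref{kraus}
give
\begin{equation*}
f(t)=\sum_{i,j}g_j(t)\sum_{a,b}\Big|\big(V_iK_j(t)\rho_n^{1/2}\big)_{ab}\Big|^2,
\end{equation*}
which is 2. Assume 2. Taking real and imaginary parts, we write $f$ as a sum of
functions $gh^2$ with $g$ a weight and $h\neq0$ real. Each of them is integrable, so
$a(g)+2a(h)<0$. Choose $c$ with $a(h)<c<-\frac12a(g)$ and replace $(g,h)$ by
$(e^{2ct}g,e^{-ct}h)$. Now both functions decay exponentially. After moving a
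constant from $g$ to $h^2$, Theorem \ref{ocin} gives 3.

It remains to prove that 3 implies 4. We first disregard \eqref{atom}. Consider one
summand $gh^2$. Write $g(t)=\langle\alpha,e^{tT}\beta\rangle$ as in Theorem
\ref{ocin}. Write $h(t)=\langle v,e^{tA}x\rangle$ with real $v,x$ and a real
companion matrix $A$ whose eigenvalues are the exponents of $h$. On the tensor
product of the two spaces let $L_0$ be the generator \eqref{gen} built from
\begin{equation*}
G_0=\tfrac12\diag(T_{kk})\ten I+I\ten A,\qquad
W_{kl}=\sqrt{T_{kl}}\;e_le_k^*\ten I\quad(k\ne l).
\end{equation*}
For a vector $y$ and a matrix $Y$ we have
\begin{equation*}
L_0\big(\diag(y)\ten Y\big)=\diag(Ty)\ten Y+\diag(y)\ten(A^*Y+YA).
\end{equation*}
So $e^{tL_0}(I)$ decays exponentially, and with $\psi=(\sqrt{\alpha_k})_k\ten x$ we get
\begin{equation*}
\big\langle\psi,e^{tL_0}\big(\diag(\beta)\ten vv^*\big)\psi\big\rangle=g(t)h(t)^2 .
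\end{equation*}
Now take the direct sum over all summands. We obtain a generator $L_0$ of the form
\eqref{gen} on some $M_N$, built from real matrices, and real vectors
$\psi,v_1,\ldots,v_r\in\BB C^N$, such that $e^{tL_0}(I)$ decays exponentially and
\begin{equation*}
f(t)=\sum_ic_{ii}(t),\qquad\text{where}\quad
c_{ij}(t)=\big\langle\psi,e^{tL_0}(v_iv_j^*)\psi\big\rangle .
\end{equation*}
The matrix $(c_{ij})$ is real and Hermitian, hence symmetric.

Let $\gamma_1,\ldots,\gamma_r$ be Hermitian matrices on some $\BB C^s$ with
$\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}I$. The generator
$\hat L=L_0\ten\mathrm{id}$ on $M_N\ten M_s$ again has the form \eqref{gen}, with
matrices that we call $\hat G$ and $\hat W_k$. Define
\begin{equation*}
R:\BB C^N\ten\BB C^s\to\BB C^s:\ x\ten\xi\mapsto\sum_i\langle v_i,x\rangle\gamma_i\xi,
\qquad\iota:\BB C^s\to\BB C^N\ten\BB C^s:\ \xi\mapsto\psi\ten\xi .
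\end{equation*}
Since $R^*R=\sum_{i,j}v_iv_j^*\ten\gamma_i\gamma_j$, the symmetry of $(c_{ij})$ gives
\begin{equation}\label{cliff}
\iota^*e^{t\hat L}(R^*R)\,\iota=\sum_{i,j}c_{ij}(t)\gamma_i\gamma_j=f(t)I .
\end{equation}

We now restore \eqref{atom}. The maps $e^{t\hat L}$ are positive and
$e^{t\hat L}(I)$ decays exponentially, so
$X=\int_0^\infty e^{t\hat L}(R^*R)\,dt$ exists and is positive semidefinite. We have
$\hat L(X)=-R^*R$, and $\iota^*X\iota=I$ by \eqref{cliff}. The matrix
$\hat V=\iota R$ therefore satisfies $\hat V^*X\hat V=R^*R$ and
\begin{equation}\label{lyap}
\hat G^*X+X\hat G+\hat V^*X\hat V+\sum_k\hat W_k^*X\hat W_k=0 .
\end{equation}
Let $Xx=0$. Taking the expectation of \eqref{lyap} in $x$ shows that
$X\hat Vx=X\hat W_kx=0$. Applying \eqref{lyap} to $x$ then shows that $X\hat Gx=0$.
So $\hat G,\hat V,\hat W_k$ induce operators $G,V,W_k$ on the quotient of
$\BB C^N\ten\BB C^s$ by $\ker X$. We give this quotient the inner product
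$\langle x,Xy\rangle$. The quotient map $\pi$ is onto and $\pi^*\pi=X$, so
\eqref{lyap} says that $G,V,W_k$ form an atom. It has one observed channel.

For this atom $\pi^*L(A)\pi=\hat L(\pi^*A\pi)$, and hence
$\pi^*Z_t(V^*V)\pi=e^{t\hat L}(R^*R)$. The map $\pi\iota$ is an isometry, and by
\eqref{cliff} the compression of $Z_t(V^*V)$ to its range is $f(t)I$. This range
contains the range of $V$, so
\begin{equation*}
\JC Z_t\JC(I)=V^*Z_t(V^*V)V=f(t)\,\JC(I).
\end{equation*}
Let $\rho$ be the state of a unit vector in the range of $\pi\iota$. Working from
right to left we see that \eqref{joint} equals $f(x_1)\cdots f(x_n)$ for every $n$.
\end{proof}

Unobserved channels enter the construction only through the off-diagonal entries of
$T$. If $f=\sum_j|h_j|^2$ we can take all $g_j$ exponential, and no such channels
are needed. Conversely, for an ideal process \eqref{marg} has this form. So ideal
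processes give exactly the sums of squares, and classical chains give exactly the
weights. The density $te^{-t}(1-\cos t)$ is realizable but belongs to neither class:
it has zeros in $(0,\infty)$, and its continuation to $t<0$ takes negative values.

Let us locate the process of \cite{BMK} in this picture. There the observed and
unobserved channels have operators $\kappa_s\sigma$ and $\kappa_f\sigma$, with
$\sigma$ the lowering operator, and
$G=\overline z\kappa_f\sigma-z\overline\kappa_f\sigma^*-\frac12\sigma^*\sigma$.
Let $z\kappa_f\kappa_s\ne0$. The space $\AC$ contains $I$, $\sigma$, $[G,\sigma]$ and
$[G,[G,\sigma]]$, so it is all of $M_2$. For $t>0$ the map $Z_t$ therefore sends
non-zero positive matrices to positive definite ones. By the Perron--Frobenius
theorem for such maps \cite{EHK}, $L$ has a single, simple eigenvalue of largest real
part, with positive definite left and right eigenvectors. So the waiting time density
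is a weight, and a finite classical chain can reproduce this counting process exactly.

\section{Dark times}

Let $f\in\EC$ be a probability density. These are the densities with a rational
Laplace transform, also called \emph{matrix-exponential}. The \emph{order} of $f$ is
$\sum_\lambda(1+\deg p_\lambda)$, the dimension of its smallest linear model. We call
$t>0$ a \emph{dark time} if $f(t)=0$. A classical source has no dark times. An atom
can have them, and we now examine which ones are possible.

Put $f_0=e^{-a(f)t}f$. Choose a basis $a=(a_1,\ldots,a_p)$ of the additive group
generated by the real parts of the exponents of $f_0$. Choose a basis
$b=(b_1,\ldots,b_q)$ of the group generated by their imaginary parts. Each exponent
is then $\lambda=k\cdot a+i\,l\cdot b$ for unique integer vectors $k,l$. The
\emph{lift} of $f$ is the real function $F$ on $\BB R\times\BB R^p\times\BB R^q$
obtained from $f_0$ by the substitution
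\begin{equation*}
t^me^{\lambda t}\ \mapsto\ s^me^{k\cdot x+i\,l\cdot y}.
\end{equation*}
Thus $f_0(t)=F(\gamma(t))$ with $\gamma(t)=(t,at,bt)$. If all $p_\lambda$ are constant
we omit the coordinate $s$. In the lift, exponentials that are algebraically
independent have become independent variables.

The second part of the next theorem is modelled on Scheiderer's local-global
principle for sums of squares \cite{Sch}. We use Risler's real Nullstellensatz
\cite{Ris}: if a real analytic germ $\eta$ vanishes on the real zero set of a germ
$F$, then $\eta^{2N}+\sigma$ is a multiple of $F$, for some $N\geq1$ and some sum of
squares $\sigma$ of real analytic germs.

\begin{thm}\label{local}
Let $f\in\EC$ be a probability density with lift $F$.
\begin{enumerate}
\item If $f$ is realizable, then near each point $\gamma(t_0)$, $t_0>0$, the function
$F$ is a sum of squares of real analytic functions.
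\item Let $f$ be tame. If $f$ has no dark times, it is realizable. If it has dark
times $t_k$, suppose that $p\ge1$ and that each $\gamma(t_k)$ is an isolated zero
of $F$. Then $f$ is realizable if and only if the Taylor series of $F$ at each
$\gamma(t_k)$ is a sum of squares of real formal power series.
\end{enumerate}
\end{thm}

\begin{proof}
Note that $f\in\QC$ if and only if $f_0\in\QC$. For point 1 choose
$\BB Q$-linear maps $k:\BB R\to\BB Q^p$ and $l:\BB R\to\BB Q^q$ that send the $a_i$
and the $b_j$ to the standard basis vectors. The substitution
\begin{equation*}
t^me^{\lambda t}\ \mapsto\ (t_0+s)^me^{\lambda t_0}
\exp\big(k(\re\lambda)\cdot x+i\,l(\im\lambda)\cdot y\big)
\end{equation*}
is a ring homomorphism from $\EC$ to the analytic functions of $(s,x,y)$, and it
commutes with conjugation. It sends $f_0$ to $F(\gamma(t_0)+\,\cdot\,)$. It sends a
weight $g$ to a real function with value $g(t_0)>0$ at the origin, and such a
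function is locally a square. Applying it to $f_0=\sum_jg_j|h_j|^2$ proves 1, and
with it the necessity in 2.

If $f$ is tame and has no dark times, then $f\in\QC$ by Theorem \ref{sos}. In the
remaining case the dark times $t_k$ are finite in number, since $f$ is analytic and
eventually positive. We may assume that $a_1<0$. Put $u_k=e^{a_1t_k}\in(0,1)$.

Let $\PC$ be the Noetherian ring of real polynomials in $s$, $e^{\pm x_i}$,
$\cos y_j$ and $\sin y_j$. Let $\mathfrak m_k$ be the maximal ideal of elements that
vanish at $\gamma(t_k)$. These ideals are distinct, because the $u_k$ are. After a
translation of $\gamma(t_k)$ to the origin, $\mathfrak m_k$ is generated by the local
coordinates $s$, $e^{x_i}-1$, $\sin y_j$, together with the elements
$1-\cos y_j=\frac12(\sin^2y_j+(1-\cos y_j)^2)\in\mathfrak m_k^2$. It follows that
$\PC/\mathfrak m_k^n$ is the ring of Taylor series at $\gamma(t_k)$ modulo terms of
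degree $\geq n$. Let $\eta_0,\ldots,\eta_r$ generate the ideal
$\mathfrak a=\bigcap_k\mathfrak m_k$, where $\eta_0=\prod_k(e^{x_1}-u_k)$.

Since the zeros are isolated, Risler's theorem gives identities
$\eta_i^{2N}+\sigma_{ik}=\phi_{ik}F$ near $\gamma(t_k)$. Multiplying by even powers of
$\eta_i$, we may use the same $N$ in all of them. For small $\varepsilon>0$ the germ
$1-\varepsilon\sum_i\phi_{ik}$ is a square. So the Taylor series of
\begin{equation*}
F-\varepsilon\sum_i\eta_i^{2N}
=\Big(1-\varepsilon\sum_i\phi_{ik}\Big)F+\varepsilon\sum_i\sigma_{ik}
\end{equation*}
is a sum of squares at each $\gamma(t_k)$. Let $n=2N(r+1)+1$. By the Chinese
remainder theorem this function is congruent modulo $\mathfrak a^n$ to a sum of
squares in $\PC$. Any product of $n$ of the generators contains some $\eta_i$ more
than $2N$ times, so $\mathfrak a^n\subset\sum_i\eta_i^{2N}\mathfrak a$. Restricting
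to the line $\gamma$ we obtain
\begin{equation}\label{semi}
f_0=\sigma+\sum_{i=0}^rc_ih_i^2,\qquad h_i=(\eta_i\circ\gamma)^N,
\end{equation}
where $\sigma$ is a sum of squares of real elements of $\EC$, and the real functions
$c_i\in\EC$ satisfy $c_i(t_k)=\varepsilon$.

We still have to make the coefficients positive away from the dark times. Write
$u=e^{a_1t}$. Then $h_0^2=P(u)$, where $P(u)=\prod_k(u-u_k)^{2N}$. Put
\begin{equation*}
\theta_0=\frac{(1-u)^J}{P(0)}+\frac{u^J}{P(1)},\qquad
\theta_i=\delta te^{-Kt}\quad(i\ge1),\qquad U=\sum_{i=0}^r\theta_ih_i^2 .
\end{equation*}
Choose the integer $J$ so large that $\theta_0P\le\frac54$ for $0\le u\le1$. Choose
$K$ and $\delta>0$ such that $\sum_{i\ge1}\theta_ih_i^2\le\frac14e^{-t}$. Then
$0\le U\le\frac32$ on $[0,\infty)$, and $U$ vanishes exactly at the dark times.
Moreover $1-U$ vanishes at $0$ and decays exponentially at $\infty$.

For even $M\geq2$ let $Q=\sum_{j<M}(1-U)^j$. Then $Q\ge2-U\geq\frac12$ and
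$(1-U)^M+QU=1$. With \eqref{semi} this gives
\begin{equation*}
f_0=(1-U)^M\sigma+\sum_{i=0}^rg_ih_i^2,\qquad g_i=(1-U)^Mc_i+Q\,\theta_if_0 .
\end{equation*}
Let $O$ be a small open neighbourhood of the dark times on which all $c_i$ are
positive. On $O$ we have $g_i>0$ for every even $M$. On $(0,\infty)\setminus O$ we
have $\sup|1-U|<1$. There the function $\theta_if_0$ is positive, and it is bounded
below by a power of $t$ near $0$ and by an exponential near $\infty$. So for large $M$
we have $|(1-U)^Mc_i|\le\frac14\theta_if_0$ outside $O$. Then $g_i>0$ on $(0,\infty)$,
and $g_i\asymp\theta_if_0$ is tame. By Theorem \ref{sos} each $g_i$ lies in $\QC$,
and therefore so does $f_0$.
\end{proof}

For tame $f$ with $p\ge1$ this gives a test in terms of derivatives. If at some dark
time the gradient of $F$ is non-zero, or the Hessian has a negative eigenvalue, then
$f$ is not realizable. If at every dark time the gradient vanishes and the Hessian is
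positive definite, then $f$ is realizable, by the Morse lemma. Positivity of $f$ only
forces the derivative of $F$ along the line $\gamma$ to vanish, so the condition on
the gradient is a strong one. In low order it leads to a complete answer.

\begin{cor}\label{three}
A probability density $f\in\EC$ of order at most $3$ is realizable if and only if at
least one of the following holds:
\begin{enumerate}
\item $f$ has no dark times.
\item All exponents of $f$ have the same real part.
\item $f$ has three real exponents $\lambda_1>\lambda_2>\lambda_3$, and
$(\lambda_1-\lambda_2)/(\lambda_1-\lambda_3)$ is rational.
\end{enumerate}
\end{cor}

\begin{proof}
In case 2 there are two possibilities. If $f_0$ is a polynomial, of degree at most
$2$, then it is a weight or a square. Otherwise
$f_0=A+B\cos(bt+\phi)=(A-B)+2B\cos^2\frac{bt+\phi}2$ with $A\ge B>0$. In both cases
$f\in\QC$.

Suppose now that 2 fails. The top part of $f_0$ has order at most $2$. It cannot be a
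cosine, since $f\geq0$. So only one exponent has maximal real part, and if there are
no dark times then $f$ is a weight. At a dark time $t_0$ we have $f=f'=0$. Then $f$
cannot satisfy a linear differential equation of order $2$ with constant
coefficients, so its order is $3$. Thus $f_0$ is one of
\begin{equation*}
A+Ct+Be^{at},\qquad A+(B+Ct)e^{at},\qquad C+Be^{at}\cos(bt+\phi),\qquad
A+Be^{at}+Ce^{a't},
\end{equation*}
where $a,a'<0$ and $C\neq0$. In the first two cases $\partial F/\partial s$ vanishes
nowhere. In the third case $\partial F/\partial x=F-C$, which is non-zero at
$\gamma(t_0)$. In the fourth case, if $a/a'$ is irrational, then
$F=A+Be^{x_1}+Ce^{x_2}$ has no critical points. By Theorem \ref{local} none of these
densities is realizable.

If $a/a'$ is rational, then $f_0$ is a polynomial with three terms in $u=e^{-ct}$, for
some $c>0$. By Descartes' rule of signs it has no positive roots other than the
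double root $u_0=e^{-ct_0}$. So $f_0$ is $(u-u_0)^2$ times a weight.
\end{proof}

As an example take
\begin{equation*}
f(t)=\frac{e^{-t}-te^{1-2t}}{1-e/4}.
\end{equation*}
This is a probability density because $e^{t-1}\ge t$. It has order $3$ and a dark time
at $t=1$, so no waiting time of any finite-level atom has this density. The example,
and the irrational case above, are relatives of the exponential cone and the power
cones used in \cite{FLW}, where several letters are needed to sweep out the boundary
of the cone. Here the obstruction belongs to continuous time. If the time axis is cut
into bins of equal length, the probabilities of the bins have a rational generating
function with a single pole of smallest modulus. By the discrete-time theorem in
\cite{OCi} they then come from a finite classical chain. The obstruction also
concerns exact realization only, since $f+\varepsilon e^{-t}$ is a weight for every
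$\varepsilon>0$.

Tameness cannot be dropped from Theorem \ref{local}. To see this consider
\begin{equation*}
f(t)=e^{-t}\big(2-\cos t-\cos\sqrt2\,t\big)-\varepsilon t^2e^{-2t}.
\end{equation*}
Write $t=2\pi n+\delta$ and $\sqrt2\,t=2\pi m+\delta'$ with $|\delta|,|\delta'|\le\pi$.
For $n\geq1$ we have
$|\sqrt2\,\delta-\delta'|=2\pi|m-\sqrt2\,n|\ge2\pi/(m+\sqrt2\,n)$. So the bracket is
$\gtrsim t^{-2}$. It is also positive for $t>0$ and behaves like $\frac32t^2$ at $0$.
For small $\varepsilon>0$ the function $f$ is therefore a multiple of a density without
dark times. Now the substitution $e^{\lambda t}\mapsto e^{t\re\lambda}$ is a
homomorphism of $\EC$ that commutes with conjugation and preserves the top part of every
weight. It thus sends elements of $\QC$ to functions that are eventually non-negative.
It sends $f$ to $-\varepsilon t^2e^{-2t}$, so this density is not realizable.

For densities outside the hypotheses of Theorem \ref{local} we have no local test that
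is both necessary and sufficient. The characterization in Theorem \ref{main} holds for
them without restriction.

\end{document}
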